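\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Nabla}{\boldsymbol{\nabla}}
\newcommand{\qn}{\widehat{\nabla}}
\newcommand{\Fock}{\mathfrak{Fock}}
\newcommand{\wave}{\mathscr{C}}
\newcommand{\For}{\operatorname{For}}
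\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\parfrac}[2]{\frac{\partial #1}{\partial #2}}

\title{A short construction of the Fock sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main result of Coates and Iritani on global quantization: the local Fock spaces of a miniversal cTP structure glue to a sheaf, the gluing maps are Givental's quantized operators, and in the tame semisimple case Givental's formula defines a canonical global section. We use neither Feynman graphs nor a genus-zero potential. The proof rests on one linear differential equation. Schur's lemma shows that the equation survives a change of polarization, and the same equation, read as a recursion, bounds the poles along the discriminant. Logarithmic singularities, curved polarizations and the holomorphic anomaly equation are covered by the same argument.
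\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Givental's quantization formalism~\cite{Giv:quant} describes how higher-genus Gromov--Witten potentials change when the genus-zero theory is moved by a symplectic transformation. Its best-known instance is Givental's formula, proved by Teleman~\cite{Teleman}, which obtains the ancestor potential of a target with semisimple quantum cohomology from a product of Witten--Kontsevich tau-functions. A parallel theory for Calabi--Yau threefolds is due to Witten~\cite{Witten} and Aganagic--Bouchard--Klemm~\cite{ABK}. Coates and Iritani~\cite{CI} united the two by constructing a \emph{Fock sheaf}, whose sections are higher-genus potentials considered in all polarizations at once. We give a short proof of their main result, which we divide into Theorems~\ref{thm:A}--\ref{thm:C}.

\medskip\noindent
{\bf Gluing the Local Fock Spaces.}
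The input is a miniversal cTP structure over a complex manifold $\cM$, for example the Dubrovin connection of a projective variety. A polarization $\sfP$ over $U\subset\cM$, called a pseudo-opposite module, determines a set $\Fock(U;\sfP)$ of collections of correlation functions. These satisfy two differential conditions, (Yukawa) and (Jetness), and two bounds, (Grading \& Filtration) and (Pole). The first bound contains the $(3g-2)$-jet condition. The second allows the genus-$g$ potential a pole of order $5g-5$ along a discriminant. Two polarizations are related by a transformation rule $T(\sfP,\sfQ)$, which applies a heat operator to the generating function $e^W$ of the correlation functions.

\begin{theorem}[see Theorem~\ref{thm:glue}]\label{thm:A}
The transformation rules are bijections $\Fock(U;\sfP)\to\Fock(U;\sfQ)$ and satisfy the cocycle condition. The local Fock spaces therefore glue to a sheaf of sets on $\cM$. The cTP structure may have logarithmic singularities, and the polarizations need not be parallel.
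\end{theorem}

The proof has three steps. First, the differential conditions say that $e^W$ is projectively flat for a quantized connection. Up to a scalar, this connection is determined by its commutators with the Heisenberg algebra, so the heat operator preserves projective flatness. Second, both bounds come from giving the $l$th variable weight $l-k$ and $\hbar$ weight $-2k-1$. The value $k=1$ gives $3g-3$, the value $k=2$ gives $5g-5$, and the heat operator raises neither weight. Third, (Pole) is imposed only on the potentials, whereas the second step needs it for all of $W$. The flatness equation supplies the missing estimates by an induction whose only division is one use of Cramer's rule at each step.

\medskip\noindent
{\bf Comparison with Givental Quantization.}
At a single point, $e^W$ is an ancestor potential in Givental's sense.

\begin{theorem}[see Theorem~\ref{thm:Givental}]\label{thm:B}
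Taylor expansion in flat co-ordinates takes the transformation rule between two opposite modules to Givental's operator $\widehat R$, where $R$ is the change between the corresponding frames.
\end{theorem}

\noindent
{\bf The Canonical Section.}
In a semisimple frame the flatness equation becomes the String Equation for a point, so we can write down a solution.

\begin{theorem}[see Theorem~\ref{thm:section}]\label{thm:C}
The Fock sheaf of a miniversal tame semisimple cTEP structure has a canonical global section. For a Frobenius manifold, its expansion at each point is given by Givental's formula.
\end{theorem}

We then recover the identification of this section with the Gromov--Witten wave function, the higher-genus Crepant Transformation Conjecture for compact weak Fano toric orbifolds, and the anomaly equations. As in~\cite{CI}, the first of these uses Teleman's theorem and the second also uses genus-zero mirror symmetry. Theorems~\ref{thm:A}--\ref{thm:C} use no outside input except the dimension constraint and the String and Dilaton Equations for a point. We do not revisit the $L^2$-formalism of~\cite[\S5.3]{CI} or its applications to derived equivalences.

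\section*{Relation to Other Work}

The definitions and results are those of~\cite{CI}, which contains the only earlier proof known to us. That proof obtains (Jetness) by differentiating the propagator and matching sums over stable graphs. For (Pole) it constructs flat co-ordinates, inverts the co-ordinate change with control of poles, and estimates a genus-zero potential. It identifies the canonical section through a jet--descendant relation in Gromov--Witten theory. We need none of these arguments, and flat co-ordinates appear only because Theorem~\ref{thm:B} is stated in terms of them.

Several of our ingredients are known. For Calabi--Yau threefolds the linear equation for $e^W$ is due to Bershadsky--Cecotti--Ooguri--Vafa~\cite[(3.17), (3.18)]{BCOV}, and its reading as projective flatness to Witten~\cite{Witten}. It is developed through the Heisenberg and Weyl algebras by Schwarz--Tang~\cite{ST} and Kontsevich--Soibelman~\cite[\S7.3]{KS}. The closest formulation to ours is Tu's Fedosov connection on a Fock bundle~\cite[\S3]{Tu}, which has finitely many variables and involves no discriminant. The ordering of quadratic operators is Givental's~\cite{Giv:quant}; see also~\cite[\S5]{IMRS} for anomaly equations satisfied by ancestor potentials. Our completion, and the iteration in \S\ref{sec:curved}, follow Fedosov~\cite{Fedosov}. Givental~\cite{Giv:An} showed that $\widehat R$ preserves tameness, and Coates--Iritani~\cite{CI:conv} that it preserves rationality. Lemma~\ref{lem:heat} is a version of these results in which Polchinski's flow equation~\cite{Polchinski} replaces graphs. Our contribution is the recursive pole estimate, Lemma~\ref{lem:pole}, and the observation that with it these ideas yield the whole construction.

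\section*{Plan of the Paper}

Section~\ref{sec:def} gives the definitions. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:glue}, \S\ref{sec:Givental} and \S\ref{sec:ss} respectively. Section~\ref{sec:curved} treats the anomaly equations.

\section{Local Fock Spaces}\label{sec:def}

\subsection{cTP Structures and the Total Space}

Let $\cM$ be a complex manifold of dimension $N+1$ and $D\subset\cM$ a normal crossing divisor, possibly empty. Vector fields and forms are logarithmic along $D$.

\begin{definition}
A \emph{cTP structure} is a locally free $\cO_\cM[\![z]\!]$-module $\sfF$ of rank $N+1$ with a flat connection $\nabla\colon\sfF\to\Omega^1_\cM(\log D)\otimes z^{-1}\sfF$ and a flat $\cO_\cM[\![z]\!]$-valued pairing. The pairing is linear in its second argument, satisfies $(f,f')(z)=(f',f)(-z)$, and induces a non-degenerate form $(\cdot,\cdot)_0$ on $\sfF/z\sfF$.
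\end{definition}

The module $\sfH=\sfF[z^{-1}]$ has the flat symplectic form $\Omega(h,h')=\operatorname{Res}_{z=0}(h,h')\,dz$, for which $\sfF$ is isotropic. We work over a small polydisc $U$ and put $A=\cO(U)$. Choose a frame $e_0,\dots,e_N$ of $\sfF$ and (logarithmic) co-ordinates $t^0,\dots,t^N$, and write
\[
\nabla_j=\partial_j-z^{-1}\cC_j(z),\qquad \partial_j=\partial/\partial t^j .
\]
We write $[h]_l^i$ for the coefficient of $e_iz^l$ in $h$, and often suppress the index $i$.

The total space $\LL$ of $z\sfF$ has fibre co-ordinates $x=\sum_{l\ge1}x_lz^l$. Its \emph{discriminant} is
\[
\delta=\det\bigl(-\cC_0(0)x_1,\dots,-\cC_N(0)x_1\bigr)\in A[x_1].
\]
We assume throughout that $\sfF$ is \emph{miniversal}: $\delta(t,\cdot)$ is a non-zero polynomial for every $t$. The ring of functions on $\LL^\circ=\{\delta\ne0\}$ is $B=A[x_1,x_2,\dots][\delta^{-1}]$. A tensor on $\LL^\circ$ is a finite $B$-linear combination of products of the $dt^j$ and $dx_l^i$. The letters $X,X',X''$ will denote \emph{co-ordinate fields}, that is, the $\partial_j$ and the vertical fields $\partial/\partial x_l^i$. We extend scalars to $B$ without changing notation, so that $\sfF=B[\![z]\!]^{N+1}$ and $\sfH=B(\!(z)\!)^{N+1}$.

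The \emph{Kodaira--Spencer map} is $\kappa(X)=\nabla_Xx\in\sfF$. Explicitly,
\begin{equation}\label{eq:KS}
\kappa(\partial/\partial x_l^i)=e_iz^l,\qquad \kappa(\partial_j)=-z^{-1}\cC_j(z)x .
\end{equation}
Let $y=\sum_{l\ge0}y_lz^l$ be a variable element of $\sfF$. Through $\kappa$, its co-ordinates become the one-forms
\begin{equation}\label{eq:coframe}
y_0=-\sum_j\cC_j(0)x_1\,dt^j,\qquad
y_l=dx_l-\sum_j[\cC_jx]_{l+1}\,dt^j\quad(l\ge1).
\end{equation}
These form a basis, since $\delta$ is invertible. Thus symmetric tensors on $\LL^\circ$ are polynomials in $B[y]$. For $f\in\sfF$, let $\partial_f$ denote the derivative of such a polynomial in the direction $f$.

Since $\sfF$ is isotropic, $\Omega(\nabla_Xf,f')$ is a symmetric $B$-bilinear form on $\sfF$. Let $Y_X(y)$ be its value at $f=f'=y$. It equals $(\cC_j(0)y_0,y_0)_0$ for $X=\partial_j$ and vanishes for vertical $X$. The \emph{Yukawa coupling} is the cubic tensor $\Omega(\nabla_X\kappa(X'),\kappa(X''))$.

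\subsection{Opposite Modules and the Propagator}

\begin{definition}
A \emph{pseudo-opposite module} is an isotropic $\cO_U$-submodule $\sfP$ with $\sfH=\sfF\oplus\sfP$. It is \emph{parallel} if $\nabla$ preserves it, and is an \emph{opposite module} if in addition $z^{-1}\sfP\subset\sfP$.
\end{definition}

Let $\Pi=\Pi_\sfP\colon\sfH\to\sfF$ be the projection along $\sfP$. Through $\kappa$, the connection $\Pi\nabla$ on $\sfF$ induces a connection $\Nabla$ on tensors. On $B[y]$ it acts by $\Nabla_X=X$ for vertical $X$, and by
\begin{equation}\label{eq:Nabla}
\Nabla_j=\partial_j-\sum_{a,i}\ \sum_{m\le l+1}\bigl[\Pi\nabla_j(e_az^m)\bigr]_l^i\;y_m^a\parfrac{}{y_l^i}.
\end{equation}
The coefficients here lie in $A$. Only $m\le l+1$ occurs because $\nabla_j$ has a simple pole in $z$.

For $h\in\sfH$ put $\ell_h(y)=\Omega(y,h)$. The map $h\mapsto\ell_h$ identifies $\sfH/\sfF\cong\sfP$ with the linear forms in $B[y]$. A \emph{bivector} is a symmetric bilinear form $\Gamma$ on linear forms. With $\mu,\nu$ running over pairs $(l,i)$, we write
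\[
\Gamma W=\sum_{\mu,\nu}\Gamma(y_\mu,y_\nu)\frac{\partial^2W}{\partial y_\mu\partial y_\nu},\qquad
\Gamma(W,W')=\sum_{\mu,\nu}\Gamma(y_\mu,y_\nu)\parfrac{W}{y_\mu}\parfrac{W'}{y_\nu}.
\]

\begin{definition}
The \emph{torsion} $\Lambda$ of $\sfP$, and the \emph{propagator} $\Delta=\Delta(\sfP,\sfQ)$ from $\sfP$ to another pseudo-opposite module $\sfQ$, are given by
\begin{equation}\label{eq:prop}
\Lambda_X(\ell_p,\ell_{p'})=\Omega(\nabla_Xp,p')\quad(p,p'\in\sfP),\qquad
\Delta(\ell_h,\ell)=\ell\bigl((\Pi_\sfQ-\Pi_\sfP)h\bigr).
\end{equation}
\end{definition}

Both are bivectors with coefficients in $A$. For the symmetry of $\Lambda_X$, differentiate $\Omega(p,p')=0$. For that of $\Delta$, expand $\Omega(p-\Pi_\sfQ p,\,p'-\Pi_\sfQ p')=0$. The torsion vanishes if $X$ is vertical or $\sfP$ is parallel. For $p\in\sfP$ and $q\in\sfQ$ we have $\Delta(\ell_p,\ell_q)=\Omega(p,q)$, which is the definition in~\cite[\S4.8]{CI}.

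\subsection{Correlation Functions and the Transformation Rule}

Grade tensors by giving $x_l$ and $dx_l$ degree~$1$, and $A$ and $dt^j$ degree~$0$. Filter them by giving $x_l$ and $dx_l$ weight $l-1$, $dt^j$ weight $-1$, and $A$ and $\delta^{-1}$ weight~$0$. A pair $(g,n)$ of non-negative integers is \emph{stable} if $2g-2+n>0$. Given symmetric $n$-tensors $C_n^{(g)}$ for all stable pairs, put
\[
W_n^g=\frac1{n!}C_n^{(g)}(y,\dots,y),\qquad W^g=\sum_nW^g_n,\qquad W=\sum_g\hbar^{g-1}W^g ,
\]
with $W^g_n=0$ for unstable pairs. We call $W$ the \emph{jet potential}.

\begin{definition}[local Fock space]\label{def:Fock}
For parallel $\sfP$, the set $\Fock(U;\sfP)$ consists of the collections $\wave=\{C_n^{(g)}\}$ of symmetric tensors on $\LL^\circ$ such that:
\begin{description}
\item[(Yukawa)] $C_3^{(0)}$ is the Yukawa coupling;
\item[(Jetness)] $C_{n+1}^{(g)}=\Nabla C_n^{(g)}$ for stable $(g,n)$;
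\item[(Grading \& Filtration)] $C_n^{(g)}$ has degree $2-2g$ and weight at most $3g-3$;
\item[(Pole)] $\delta C_1^{(1)}$ is regular on $\LL$, and $C_0^{(g)}\in\delta^{5-5g}A[x_1,x_2,\delta x_3,\delta^2x_4,\dots]$ for $g\ge2$.
\end{description}
For general $\sfP$, (Jetness) is understood to mean the \emph{anomaly equation}
\begin{equation}\label{eq:anomaly}
\partial_{\kappa(X)}W_{n+1}^g=\Nabla_XW_n^g+\frac12\Lambda_XW_{n+2}^{g-1}
+\frac12\sum_{\substack{g'+g''=g\\ n'+n''=n+2}}\Lambda_X\bigl(W_{n'}^{g'},W_{n''}^{g''}\bigr).
\end{equation}
\end{definition}

These are the definitions of~\cite[\S4.10, \S4.13, \S4.14]{CI}. They do not depend on the frame or co-ordinates: a change replaces $x_l$ by an $A$-linear combination of $x_1,\dots,x_l$ and multiplies $\delta$ by a unit of $A$.

Define the \emph{level} of $b\,\hbar^my_{l_1}\cdots y_{l_n}\in B[y,\hbar^{\pm1}]$, where $b\in B$, to be $2m+n$. A \emph{stable series} is a formal sum $W=\sum_{d\ge1}W_{[d]}$ with $W_{[d]}\in B[y,\hbar^{\pm1}]$ of level $d$. Jet potentials are exactly the stable series containing no power of $\hbar$ below $\hbar^{-1}$. The operator $\hbar\Delta$ preserves level and is locally nilpotent on polynomials. So the following formula involves only finite sums at each level, and produces a stable series.

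\begin{definition}[transformation rule]
$T(\sfP,\sfQ)W=\log\bigl(e^{\hbar\Delta(\sfP,\sfQ)/2}\,e^W\bigr)$.
\end{definition}

\section{Construction of the Fock Sheaf}\label{sec:glue}

\subsection{The Quantized Connection}

For $h\in\sfH$ and a co-ordinate field $X$, define operators on $B[y,\hbar^{\pm1}]$ by
\[
\widehat h=\partial_{\Pi h}+\frac1\hbar\ell_h,\qquad
\qn_X=\Nabla_X+\frac1{2\hbar}Y_X+\frac\hbar2\Lambda_X .
\]
We add a superscript $\sfP$ or $\sfQ$ when necessary. Note that $\qn_X$ preserves level.

\begin{lemma}\label{lem:comm}\
\begin{enumerate}
\item $[\qn_X,\widehat h]=\widehat{\nabla_Xh}$.
\item $e^{\hbar\Delta/2}\,\widehat h^{\sfP}\,e^{-\hbar\Delta/2}=\widehat h^{\sfQ}$.
\item \emph{(Schur's lemma)} A level-preserving $B[\hbar^{\pm1}]$-linear operator that commutes with every $\widehat h$ is multiplication by an element of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f\in\sfF$, the operator $\widehat f=\partial_f$ commutes with $\Lambda_X$, and
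\[
[\Nabla_X,\partial_f]=\partial_{\Pi\nabla_Xf},\qquad
[\tfrac12Y_X,\partial_f]=-\Omega(\nabla_Xf,y)=\ell_{\nabla_Xf}.
\]
For $p\in\sfP$, the operator $\widehat p=\ell_p/\hbar$ commutes with $Y_X$. Isotropy of $\sfP$ gives, for $f\in\sfF$ and $p'\in\sfP$,
\[
X\Omega(f,p)-\Omega(\Pi\nabla_Xf,p)=\Omega(f,\nabla_Xp),\qquad
\Omega(\nabla_Xp,p')=\ell_{p'}(\Pi\nabla_Xp).
\]
These say that $[\Nabla_X,\ell_p]=\ell_{\nabla_Xp}$ and $[\frac12\Lambda_X,\ell_p]=\partial_{\Pi\nabla_Xp}$.

(2) By \eqref{eq:prop} we have $[\frac\hbar2\Delta,\widehat h^\sfP]=\partial_{(\Pi_\sfQ-\Pi_\sfP)h}$, and this commutes with $\Delta$.

(3) The operator commutes with multiplication by every $y_l^i$, so it is multiplication by its value on~$1$. That value is killed by every $\partial_f$ and has level zero.
\end{proof}

Call a stable series $W$ \emph{flat} for $\sfP$ if there are elements $c(X)\in B$ such that
\begin{equation}\label{eq:linear}
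\bigl(\partial_{\kappa(X)}-\qn_X\bigr)e^W=c(X)\,e^W
\end{equation}
for all $X$. Dividing by $e^W$ gives the equivalent equation
\begin{equation}\label{eq:flat}
\partial_{\kappa(X)}W=\frac1{2\hbar}Y_X+c(X)+\Nabla_XW+\frac\hbar2\bigl(\Lambda_XW+\Lambda_X(W,W)\bigr).
\end{equation}

\begin{proposition}\label{prop:flat}
A jet potential is flat if and only if it satisfies \emph{(Yukawa)} and \emph{(Jetness)}, and then $c=C_1^{(1)}$. If $W$ is flat for $\sfP$, then $T(\sfP,\sfQ)W$ is flat for $\sfQ$.
\end{proposition}

\begin{proof}
The level-zero part of \eqref{eq:flat} says that $C_3^{(0)}(X,y,y)=Y_X$ and $C_1^{(1)}(X)=c(X)$. The part of positive level is \eqref{eq:anomaly}.

The difference $e^{\hbar\Delta/2}\,\qn_X^\sfP\,e^{-\hbar\Delta/2}-\qn_X^\sfQ$ preserves level, and is $B[\hbar^{\pm1}]$-linear because both terms obey the same Leibniz rule. It commutes with every $\widehat h^\sfQ$ by Lemma~\ref{lem:comm}(1),~(2), so it lies in $B$. Since $\partial_{\kappa(X)}$ commutes with $\Delta$, applying $e^{\hbar\Delta/2}$ to \eqref{eq:linear} proves the last claim.
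\end{proof}

\subsection{Two Weights}

Let $k\in\{1,2\}$ and assign weights as follows:
\[
\operatorname{wt}x_l=l-k\ \ (l\ge2),\qquad
\operatorname{wt}\delta=1-k,\qquad
\operatorname{wt}y_l=l-k\ \ (l\ge0),\qquad
\operatorname{wt}\hbar=-2k-1 .
\]
An element of $B[y,\hbar^{\pm1}]$ has \emph{$k$-weight at most $m$} if it is an $A[x_1]$-linear combination of monomials of weight at most $m$ in $\delta^{\pm1}$, $\hbar^{\pm1}$, the $x_l$ with $l\ge2$, and the $y_l$. These bounds add under multiplication. Since the derivatives of $\delta$ lie in $A[x_1]$,
\begin{equation}\label{eq:raise}
\parfrac{}{x_l}\text{ and }\parfrac{}{y_l}\text{ raise $k$-weight by at most $k-l$, and $\partial_j$ by at most $1$.}
\end{equation}
Extend the grading of $B$ by $\deg y_l=1$ and $\deg\hbar=2$.

\begin{definition}
A stable series is \emph{admissible} if it contains no power of $\hbar$ below $\hbar^{-1}$ and, at each level, it has degree $0$ and $k$-weight at most $0$ for $k=1,2$.
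\end{definition}

The substitution \eqref{eq:coframe} and its inverse preserve degree, and do not raise weight when $y_l$ has weight $l-1$. Therefore:
\begin{itemize}
\item (Grading \& Filtration) says that $W$ has degree $0$ and $1$-weight at most $0$;
\item (Pole) for $g\ge2$ says that $W|_{y=0}$ has $2$-weight at most $0$.
\end{itemize}

\begin{lemma}\label{lem:heat}
If $W$ and $W'$ are admissible and $\Gamma$ is a bivector with coefficients in $A$, then $\hbar\,\Gamma W$, $\hbar\,\Gamma(W,W')$ and $\log(e^{\hbar\Gamma/2}e^W)$ are admissible.
\end{lemma}

\begin{proof}
A factor $\hbar$ together with two derivatives $\partial/\partial y_l$ and $\partial/\partial y_m$ preserves level and degree. It changes $k$-weight by at most
\[
(-2k-1)+(k-l)+(k-m)<0 .
\]
As $\hbar\cdot\hbar^{-1}\cdot\hbar^{-1}=\hbar^{-1}$, this proves the first two claims. Now write $\log(e^{s\hbar\Gamma/2}e^W)=\sum_{r\ge0}s^rG_r$, a finite sum at each level. Then $G_0=W$, and differentiating in $s$ gives
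\[
(r+1)G_{r+1}=\frac\hbar2\Bigl(\Gamma G_r+\sum_{a+b=r}\Gamma(G_a,G_b)\Bigr).
\]
So every $G_r$ is admissible. Put $s=1$.
\end{proof}

\subsection{Poles Along the Discriminant}

\begin{lemma}\label{lem:pole}
Let $W$ be a flat stable series. Suppose that $W|_{y=0}$ is admissible, and that $c$ is a one-form satisfying the conditions imposed on $C_1^{(1)}$ by \emph{(Grading \& Filtration)} and \emph{(Pole)}. Then $W$ is admissible. In particular, the jet potential of every element of $\Fock(U;\sfP)$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis on $c$ gives
\[
c(\partial_j)\in\delta^{-1}A[x_1,x_2],\qquad
c(\partial/\partial x_1)\in\delta^{-1}A[x_1],\qquad
c(\partial/\partial x_l)=0\quad(l\ge2).
\]
For both values of $k$, therefore, $c(\partial_j)$ has $k$-weight at most $1$ and $c(\partial/\partial x_l)$ has $k$-weight at most $k-l$.

Let $d\ge0$, suppose that $W$ is admissible up to level $d$, and put $G=W_{[d+1]}$. The level-$d$ part of \eqref{eq:flat} expresses $\partial_{\kappa(X)}G$ in terms of levels at most $d$. We claim that
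\begin{equation}\label{eq:claim}
\partial G/\partial y_l\text{ has $k$-weight at most $k-l$ for all $l\ge0$.}
\end{equation}

For $l\ge1$ take $X=\partial/\partial x_l$. Then \eqref{eq:flat} reads
\begin{equation}\label{eq:vertical}
\parfrac{W}{y_l}=\parfrac{W}{x_l}+c\Bigl(\parfrac{}{x_l}\Bigr),
\end{equation}
and the claim follows from \eqref{eq:raise}.

For $l=0$ take $X=\partial_j$. At level $d$, every term on the right of \eqref{eq:flat} has $k$-weight at most~$1$. Indeed $\hbar^{-1}y_0y_0$ has weight exactly $1$, the operator $\Nabla_j$ raises $k$-weight by at most $1$ by \eqref{eq:Nabla} and \eqref{eq:raise}, and the torsion terms are admissible by Lemma~\ref{lem:heat}. By \eqref{eq:KS} the left-hand side is
\[
-\,\cC_j(0)x_1\cdot\parfrac{G}{y_0}\;-\;\sum_{l\ge1}[\cC_jx]_{l+1}\cdot\parfrac{G}{y_l}.
\]
The $l$th summand has $k$-weight at most $(l+1-k)+(k-l)=1$. So the first term has $k$-weight at most $1$, for every $j$. By Cramer's rule, the inverse of the matrix with columns $\cC_j(0)x_1$ has entries in $\delta^{-1}A[x_1]$, of $k$-weight at most $k-1$. This proves \eqref{eq:claim}.

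These entries have degree $-1$, so the same formulae show that every $\partial G/\partial y_l$ has degree $-1$ and contains no power of $\hbar$ below $\hbar^{-1}$. Hence $\sum_ly_l\cdot\partial G/\partial y_l$ is admissible, and by Euler's identity so is $G-G|_{y=0}$. Finally, $G|_{y=0}$ is admissible by hypothesis.
\end{proof}

\subsection{Gluing}

\begin{theorem}\label{thm:glue}
For pseudo-opposite modules $\sfP,\sfQ,\sfQ'$ over $U$, the transformation rule is a bijection $T(\sfP,\sfQ)\colon\Fock(U;\sfP)\to\Fock(U;\sfQ)$, and $T(\sfP,\sfQ')=T(\sfQ,\sfQ')\circ T(\sfP,\sfQ)$.
\end{theorem}

\begin{proof}
Let $W$ be the jet potential of an element of $\Fock(U;\sfP)$, and put $\widetilde W=T(\sfP,\sfQ)W$. By Lemmas~\ref{lem:pole} and~\ref{lem:heat}, $\widetilde W$ is admissible. It is therefore a jet potential satisfying (Grading \& Filtration), and (Pole) for $g\ge2$. Proposition~\ref{prop:flat} gives (Yukawa) and (Jetness). At level one we find $\widetilde W_1^1=W_1^1+\frac12\Delta W_3^0$, so
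\[
\widetilde C_1^{(1)}(X)-C_1^{(1)}(X)=\tfrac14\Delta Y_X\in A .
\]
This gives (Pole) in genus one. By \eqref{eq:prop}, $\Delta(\sfP,\sfQ')=\Delta(\sfP,\sfQ)+\Delta(\sfQ,\sfQ')$. These operators commute, which gives the cocycle condition. The case $\sfQ'=\sfP$ gives bijectivity.
\end{proof}

The conditions in Definition~\ref{def:Fock} are local and $T$ commutes with restriction. Hence the local Fock spaces glue to a sheaf of sets, the \emph{Fock sheaf}.

\begin{remark}
The sheaf is defined on all of $\cM$, because pseudo-opposite modules exist locally. Let $\sfP_0$ be the span of the $e_iz^{-m}$ with $m\ge1$. Since $\Omega$ identifies $\sfF$ with the full dual of $\sfP_0$, there is a linear map $\phi\colon\sfP_0\to\sfF$ with $\Omega(\phi(p),p')=\frac12\Omega(p,p')$ for $p,p'\in\sfP_0$. The image of $1-\phi$ is an isotropic complement to $\sfF$.
\end{remark}

\section{Comparison with Givental Quantization}\label{sec:Givental}

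\subsection{Ancestor Potentials}

Let $V$ be a vector space with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$ and dual bases $e_i$, $e^i$. Let $\delta$ be a polynomial on $V$, and let $\xi\in zV[\![z]\!]$ satisfy $\delta(\xi_1)\ne0$. We consider series $\cA=\exp\sum_g\hbar^{g-1}\cF^g$ in the shifted variable $y=q-\xi\in V[\![z]\!]$, and say that they are \emph{based at} $\xi$. A \emph{stable derivative} is $\partial_L\cF^g=\partial^n\cF^g/\partial y_{l_1}\cdots\partial y_{l_n}$ with $(g,n)$ stable. Put $|L|=l_1+\dots+l_n$.

The series $\cA$ is \emph{tame} if $\cF^g$ contains only monomials $y_{l_1}\cdots y_{l_n}$ with $(g,n)$ stable and $|L|\le3g-3+n$. It is \emph{rational} if, along $y=y_1z$, each stable derivative is a polynomial in $q_1$ divided by $\delta(q_1)^{5g-5+2n-|L|}$. If both hold, then along $y_0=0$ each stable derivative is the expansion of a function of $q$ that is regular where $\delta(q_1)\ne0$. The \emph{shift} $\Sh_{\xi'}\cA$ to a new base point has as its Taylor coefficients the values of these functions at $q=\xi'$.

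Let $R\colon V[\![z]\!]\to V'[\![z]\!]$ be an isomorphism with $R(z)^\dagger=R(-z)^{-1}$. Givental's operator is $(\widehat R\cA)(y')=(e^{\hbar\Delta_R/2}\cA)(R^{-1}y')$, based at $R\xi$, where
\begin{equation}\label{eq:Givprop}
\sum_{m,n\ge0}(-1)^{m+n}\Delta_R(y_n^i,y_m^j)\,z^nw^m=\Bigl\langle e^i,\frac{R(z)^\dagger R(w)-1}{z+w}\,e^j\Bigr\rangle .
\end{equation}

\subsection{The Formalization Map}

Let $\sfP$ be an opposite module and fix $t\notin D$. Since $\sfH_t=z\sfF_t\oplus z\sfP_t$, the space $V=\sfF_t\cap z\sfP_t$ is a complement to $z\sfF_t$ in $\sfF_t$. Hence $\sfF_t=V[\![z]\!]$ and $\sfP_t=z^{-1}V[z^{-1}]$, and isotropy shows that the pairing is constant on $V$. This identification is the \emph{unitary frame} of $\sfP$ at $t$.

Let $s$ be co-ordinates centred at $t$. Parallel transport to the fibre over $t$, followed by projection along $\sfP_t$, is given by Taylor's formula:
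\[
\rho(h)=\Pi_t\sum_\alpha\frac{s^\alpha}{\alpha!}\,(\nabla^\alpha h)\big|_{s=0}.
\]
The \emph{flat co-ordinates} on the formal neighbourhood of $\LL_t^\circ$ are $q=\rho(x)$. For $\xi\in\LL_t^\circ$, the \emph{formalization} $\For_\xi\wave$ is the series based at $\xi$ whose $\cF^g$ is the stable part of the Taylor expansion in $q$ of the genus-$g$ potential. That is, its coefficients are the $q$-derivatives at $\xi$ of $C^{(g)}_0$ for $g\ge2$, and of the components of $C_3^{(0)}$ and $C_1^{(1)}$ for $g=0,1$.

\begin{theorem}\label{thm:Givental}
Let $\wave\in\Fock(U;\sfP)$ have jet potential $W(t,x,y)$. Then $\For_\xi\wave=e^{W(t,\xi,y)}$, and this series is tame and rational. If $\sfQ$ is another opposite module, and $R\colon V[\![z]\!]\to V'[\![z]\!]$ is the change from the unitary frame of $\sfP$ to that of $\sfQ$, then for all $\xi,\xi'\in\LL_t^\circ$
\[
\For_{\xi'}\circ\,T(\sfP,\sfQ)=\Sh_{\xi'}\circ\,\widehat R\circ\For_\xi .
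\]
\end{theorem}

\begin{proof}
We have $X\rho(h)=\rho(\nabla_Xh)$ because $\nabla$ is flat, and $\rho(\sfP)=0$ because $\sfP$ is parallel. Thus $dq=\rho\circ\kappa$, and
\[
X\bigl(dq(X')\bigr)=\rho\bigl(\Pi\nabla_X\kappa(X')\bigr)=dq(\Nabla_XX').
\]
So $\Nabla$ is ordinary differentiation in the co-ordinates $q$. Over $t$ we have $q=x$ and $dq=\kappa$. The first claim now follows from (Jetness).

By Lemma~\ref{lem:pole}, $W$ is admissible. The bound on its $1$-weight is tameness. The term $c$ in \eqref{eq:vertical} affects no stable derivative, so Taylor's formula gives
\begin{equation}\label{eq:shift}
\partial_LW^g(t,\xi,y)=\partial_LW^g(t,\xi+y,0)\qquad\text{along }y_0=0 .
\end{equation}
By the bound on $2$-weight, the right-hand side has a pole of order at most $5g-5+2n-|L|$ along $\delta=0$. This proves rationality, and \eqref{eq:shift} also shows that $\For_{\xi'}=\Sh_{\xi'}\circ\For_\xi$.

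It remains to show that $\Delta(\sfP,\sfQ)=\Delta_R$ at $t$. In the frame of $\sfP$ we have $\Pi_\sfQ h=R^{-1}[Rh]_+$, where $[\cdot]_+$ deletes negative powers of $z$. Also $y_m^j=\ell_h$ for $h=(-1)^me^jz^{-m-1}\in\sfP_t$. Since $\sum_mw^m[R(z)z^{-m-1}]_+=(R(z)-R(w))/(z-w)$, equation \eqref{eq:prop} gives
\[
\sum_{m,n\ge0}(-1)^m\Delta(y_m^j,y_n^i)\,z^nw^m=\Bigl\langle e^i,\frac{1-R(z)^{-1}R(w)}{z-w}\,e^j\Bigr\rangle .
\]
Replacing $z$ by $-z$ yields \eqref{eq:Givprop}.
\end{proof}

\section{The Semisimple Case}\label{sec:ss}

\subsection{The Semisimple Frame}

In this section $D=\varnothing$. A \emph{cTEP structure} is a cTP structure whose flat connection is extended by an operator $\nabla_{z\partial_z}\colon\sfF\to z^{-1}\sfF$, the pairing remaining flat. It is \emph{tame semisimple} if $\theta=z\nabla_{z\partial_z}$ acts on $\sfF/z\sfF$ with distinct eigenvalues $u_0,\dots,u_N$ at every point. The following normal form is a case of the Levelt--Turrittin decomposition; compare~\cite{Giv:ss} and~\cite[\S7.1]{CI}.

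\begin{proposition}\label{prop:frame}
A tame semisimple cTEP structure locally has a frame with $(e_i,e_j)=\delta_{ij}$ and $\nabla e_i=-d(u_i/z)\,e_i$. The frame is unique up to order and signs.
\end{proposition}

\begin{proof}
We use the following fact, which is seen by inspecting the lowest coefficient of $f$:
\begin{equation}\label{eq:vanish}
\text{if $f\in A(\!(z)\!)$ and $z^2\partial_zf=\lambda f$ with $\lambda\in A[\![z]\!]$ invertible, then $f=0$.}
\end{equation}
Start with a frame in which $\theta$ is $u=\operatorname{diag}(u_i)$ modulo $z$. A gauge transformation $1+z^mE$ changes the $z^m$-coefficient of the matrix of $\theta$ by $[u,E]$ and fixes the lower ones. Removing off-diagonal terms successively, we arrange that $\theta e_i=\lambda_i(z)e_i$ with $\lambda_i(0)=u_i$. For $i\ne j$, the pairing $(e_i,e_j)$ satisfies \eqref{eq:vanish} with $\lambda=\lambda_j(z)-\lambda_i(-z)$. By flatness of $\nabla$, the $e_j$-component of $\nabla_ae_i$ satisfies it with $\lambda=\lambda_i-\lambda_j$. So the structure is an orthogonal sum of structures of rank one.

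In rank one, $(e,e)$ is an even unit, and dividing $e$ by its square root we may assume $(e,e)=1$. The connection form is then closed and odd in $z$. Since $z\partial_z$ is bijective on odd series, this form equals $d(-u_i/z+\phi)$ for an odd $\phi\in zA[\![z]\!]$. Multiply $e$ by $\exp(-\phi)$, which does not change $(e,e)$.

If $e_i'=\sum_jf_{ji}e_j$ is a second such frame, numbered in the same way, then $df_{ji}=f_{ji}\,d((u_j-u_i)/z)$. So $f_{ji}=0$ for $j\ne i$ by \eqref{eq:vanish}, and $f_{ii}$ is a constant with square~$1$.
\end{proof}

The span $\sfP_{\rm ss}$ of the $e_iz^{-m}$ with $m\ge1$ is therefore a globally defined opposite module. In this frame $\cC_j=\operatorname{diag}(\partial_ju_i)$, so by miniversality the $u_i$ are co-ordinates. We take $t^i=u_i$, and then $\delta=\prod_i(-x_1^i)$.

\subsection{The Givental Wave Function}

Let $\cF_{\rm pt}(q)$ be the logarithm of the Witten--Kontsevich tau-function, based at $q=-z$. The dimension constraint and the Dilaton Equation~\cite{Witten:2D} give
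\begin{equation}\label{eq:point}
\cF_{\rm pt}(q)=-\frac1{24}\log(-q_1)+\sum\frac{\hbar^{g-1}}{n!}\,
\frac{q_{l_1}\cdots q_{l_n}}{(-q_1)^{2g-2+n}}\int_{\overline{M}_{g,n}}\psi_1^{l_1}\cdots\psi_n^{l_n},
\end{equation}
where the sum is over stable $(g,n)$ and indices $l_a\ne1$ with $\sum_al_a=3g-3+n$. The String Equation is
\begin{equation}\label{eq:string}
\frac{q_0^2}{2\hbar}+\sum_{l\ge0}q_{l+1}\parfrac{\cF_{\rm pt}}{q_l}=0 .
\end{equation}

A Frobenius manifold with unit $\unit$ has a miniversal cTEP structure $\sfF=T\cM[\![z]\!]$, given by the Dubrovin connection, with $\cC_j=\partial_j*$ in flat co-ordinates. It carries the opposite module $\sfP_{\rm std}=z^{-1}T\cM[z^{-1}]$. At a tame semisimple point $t$, let $R$ be the change from the semisimple frame to $T_t\cM[\![z]\!]$. \emph{Givental's formula} defines the abstract ancestor potential
\[
\cA_t^{\rm abs}=\Sh_{-z\unit}\widehat R\,\prod_{i=0}^Ne^{\cF_{\rm pt}(q^i)} .
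\]

\begin{theorem}\label{thm:section}
For a miniversal tame semisimple cTEP structure, the expansion in $y$ of
\[
W_{\rm ss}=\sum_{i=0}^N\Bigl(\cF_{\rm pt}(x^i+y^i)+\frac1{24}\log(-x_1^i)\Bigr)
\]
is independent of the semisimple frame and is the jet potential of an element $\wave_{\rm ss}\in\Fock(\cM;\sfP_{\rm ss})$. For a Frobenius manifold, $\For_{-z\unit}T(\sfP_{\rm ss},\sfP_{\rm std})\wave_{\rm ss}=\cA_t^{\rm abs}$ at every point $t$.
\end{theorem}

The resulting global section of the Fock sheaf is the \emph{Givental wave function}.

\begin{proof}
The logarithms combine to $-\frac1{24}\sum_i\log(1+y_1^i/x_1^i)$. By \eqref{eq:point}, every genus-$g$ term has degree $2-2g$ and weight exactly $3g-3$, where $x_l$ and $y_l$ have weight $l-1$. Only $y_0$ has negative weight, so there are finitely many terms for each $(g,n)$, and none for unstable $(g,n)$. Thus $W_{\rm ss}$ is a jet potential satisfying (Grading \& Filtration). The degrees are even, so the signs of the $e_i$ do not matter.

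We check \eqref{eq:flat} with $c=-\frac1{24}\sum_idx_1^i/x_1^i$. The vertical equations \eqref{eq:vertical} are clear. For $X=\partial_j$ we have
\[
\partial_{\kappa(X)}=-\sum_{l\ge0}x_{l+1}^j\parfrac{}{y_l^j},\qquad
\Nabla_X=\partial_j+\sum_{l\ge0}y_{l+1}^j\parfrac{}{y_l^j},\qquad
Y_X=(y_0^j)^2,
\]
so \eqref{eq:flat} is \eqref{eq:string} at $q=x^j+y^j$.

The form $\delta c$ is regular. Since $1/x_1^i\in\delta^{-1}A[x_1]$, a term of $W_{\rm ss}|_{y=0}$ coming from \eqref{eq:point} has $2$-weight at most
\[
-5(g-1)+(2g-2+n)+\sum_a(l_a-2)=0 .
\]
This proves (Pole). At $x=-z\sum_ie_i$, the series $e^{W_{\rm ss}}$ is the product of tau-functions. So the last claim follows from Theorem~\ref{thm:Givental}.
\end{proof}

\begin{remark}[modularity]
Let $\sfP$ be an opposite module on the universal cover of $\cM$, and put $\wave_\sfP=T(\sfP_{\rm ss},\sfP)\wave_{\rm ss}$. A deck transformation $\gamma$ fixes $\wave_{\rm ss}$, so the cocycle condition gives $\gamma^*\wave_\sfP=T(\sfP,\gamma^*\sfP)\wave_\sfP$.
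\end{remark}

\subsection{Gromov--Witten Theory and Crepant Transformations}

Let $\mathcal X$ be a smooth projective variety or orbifold whose quantum cohomology is convergent and generically semisimple. Set the Novikov variables to $1$. Write $\bar\cF_t^g(y)$ for the ancestor potentials and $F^1(t)$ for the primary genus-one potential. Teleman's theorem~\cite{Teleman}, in the analytic form of~\cite[Theorems~6.4, 6.5]{CI:conv}, states that the coefficients of the $\bar\cF_t^g$ converge near the large radius limit, and that at tame semisimple points
\begin{equation}\label{eq:Teleman}
\exp\sum_g\hbar^{g-1}\bar\cF_t^g=\cA_t^{\rm abs}.
\end{equation}
The \emph{Gromov--Witten wave function} consists of the Yukawa coupling, the one-form $d\bigl(F^1(t)+\bar\cF_t^1(x+z\unit)\bigr)$, the functions $\bar\cF_t^g(x+z\unit)$ for $g\ge2$, and their covariant derivatives with respect to $\sfP_{\rm std}$.

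\begin{corollary}\label{cor:GW}
The Gromov--Witten wave function equals the Givental wave function over the tame semisimple locus.
\end{corollary}

\begin{proof}
Let $\{C_n^{(g)}\}=T(\sfP_{\rm ss},\sfP_{\rm std})\wave_{\rm ss}$. Theorem~\ref{thm:section} and \eqref{eq:Teleman} give $W^g(t,-z\unit,y)=\bar\cF_t^g(y)$. By \eqref{eq:shift}, the two wave functions have the same potentials for $g\ge2$, and their genus-one forms have the same vertical components. At $x=-z\unit$ we have $\kappa(\partial_j)=e_j$, so there
\[
C_1^{(1)}(\partial_j)=\parfrac{\bar\cF_t^1}{y_0^j}\Big|_{y=0}=\partial_jF^1 .
\]
As $\bar\cF_t^1(0)=0$, the horizontal components agree at $x=-z\unit$. Flatness of $\nabla$ makes $\Nabla$ torsion-free, and $\Nabla C_1^{(1)}$ is symmetric, so $C_1^{(1)}$ is closed. The horizontal components of the difference of the two forms are thus independent of $x$, and vanish.
\end{proof}

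Now fix a lattice polytope which contains the origin in its interior and whose lattice points generate the lattice. Consider the projective weak Fano toric orbifolds $\mathcal X$ having it as fan polytope. Genus-zero mirror symmetry~\cite{CCIT}, \cite[Propositions~3.10, 4.8]{Iritani} and the unfolding theorems~\cite{HM,CI:nbhd} provide the \emph{extended B-model}. This is a miniversal cTEP structure over a connected manifold $\cM_{\rm B}$, tame semisimple on a dense open set $\cM_{\rm B}^{\rm ss}$. For each $\mathcal X$ there is a non-empty open set $U_{\mathcal X}\subset\cM_{\rm B}$ on which the mirror map locally identifies it with the quantum cohomology cTEP structure of $\mathcal X$.

\begin{corollary}
The Givental wave function on $\cM_{\rm B}^{\rm ss}$ restricts on each $U_{\mathcal X}\cap\cM_{\rm B}^{\rm ss}$ to the Gromov--Witten wave function of $\mathcal X$. These wave functions are therefore analytic continuations of one another as sections of the Fock sheaf.
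\end{corollary}

\begin{proof}
Isomorphisms of cTEP structures preserve the Givental wave function, so Corollary~\ref{cor:GW} applies on each $U_{\mathcal X}$. The set $\cM_{\rm B}^{\rm ss}$ is the complement of a proper analytic subset, hence connected.
\end{proof}

This is~\cite[Theorem~8.1]{CI}, where the section is likewise constructed over the tame semisimple locus.

\section{Curved Polarizations and Holomorphic Anomaly}\label{sec:curved}

\subsection{The Anomaly Equation}

Coates and Iritani define the correlation functions under a curved $\sfQ$ as $T(\sfP,\sfQ)\wave$ with $\sfP$ parallel, and prove that they satisfy \eqref{eq:anomaly}. This is contained in Theorem~\ref{thm:glue}. They also describe the Fock space by the potentials alone. We have not needed that description, but it follows from the same lemmas. Put $\vartheta(X,X')=\frac14(\Lambda_{X'}Y_X-\Lambda_XY_{X'})$.

\begin{proposition}
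For any pseudo-opposite module $\sfP$, the map $\wave\mapsto(C_1^{(1)},C_0^{(2)},C_0^{(3)},\dots)$ is a bijection from $\Fock(U;\sfP)$ to the set of sequences satisfying \emph{(Grading \& Filtration)}, \emph{(Pole)} and $dC_1^{(1)}=\vartheta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comm} and flatness of $\nabla$, the commutator $[\qn_X,\qn_{X'}]$ lies in $B$. Applying it to $1$ and setting $y=0$ shows that it equals $-\vartheta(X,X')$. Also $[\qn_X,\partial_{\kappa(X')}]=\widehat{\nabla_X\nabla_{X'}x}$ is symmetric in $X$ and $X'$. For a one-form $c$, the operators $E_X=\partial_{\kappa(X)}-\qn_X-c(X)$ therefore satisfy
\[
[E_X,E_{X'}]=(dc-\vartheta)(X,X').
\]
So \eqref{eq:linear} forces $dc=\vartheta$.

Conversely, given a sequence as in the statement, take $c=C_1^{(1)}$. We solve $E_XZ=0$ level by level, starting from $Z=1$. Suppose that the $E_XZ$ vanish below level $d$, and let $\eta(X)$ be their parts of level $d$. Only finitely many are non-zero, and $[E_X,E_{X'}]Z=0$ gives $\partial_{\kappa(X)}\eta(X')=\partial_{\kappa(X')}\eta(X)$. So $\eta$ is a closed polynomial one-form in $y$. It is cancelled by adding to $Z$ a term of level $d+1$, which is unique once its value at $y=0$ is chosen. Choose these values so that $Z|_{y=0}=\exp\sum_{g\ge2}\hbar^{g-1}C_0^{(g)}$. Then $\log Z$ is flat, and it is admissible by Lemma~\ref{lem:pole}.
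\end{proof}

\subsection{The Complex-Conjugate Polarization}

Let $D=\varnothing$. A pure TRP structure~\cite[\S9.1]{CI} extends $\sfF$ to a real-analytic family of trivial holomorphic bundles on $\mathbb P^1$, in such a way that the pairing extends and the $\nabla_j$ have poles only at $z=0$. The \emph{complex-conjugate opposite module} $\sfQ$ consists of the sections that have poles only at $0$ and vanish at $\infty$. It is complementary to $\sfF$ because the bundles are trivial. It is isotropic by the residue theorem, and the $\nabla_j$ preserve it.

\begin{corollary}
Let $\sfP$ be a holomorphic parallel pseudo-opposite module. Then $T(\sfP,\sfQ)$ is a bijection from $\Fock(U;\sfP)$ to the set of real-analytic collections satisfying \emph{(Yukawa)}, \emph{(Grading \& Filtration)}, \emph{(Pole)}, the equations $C_{n+1}^{(g)}=\Nabla C_n^{(g)}$ in the holomorphic directions, and the holomorphic anomaly equation
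\[
\bar\partial_jW+\frac\hbar2\bigl(\Lambda_{\bar\jmath}W+\Lambda_{\bar\jmath}(W,W)\bigr)=0 .
\]
\end{corollary}

\begin{proof}
Take for $A$ the ring of real-analytic functions, and add the $\bar\partial_j$ to the co-ordinate fields, with $\nabla_{\bar\jmath}=\bar\partial_j$ in a holomorphic frame. The proof of Theorem~\ref{thm:glue} is unchanged: Lemma~\ref{lem:comm} and Proposition~\ref{prop:flat} treat one field at a time, and Lemmas~\ref{lem:heat} and~\ref{lem:pole} do not use the new fields. For $X=\bar\partial_j$ we have $\kappa(X)=0$, $Y_X=0$ and $\Nabla_X=\bar\partial_j$. So \eqref{eq:flat} forces $c(X)=0$ and becomes the displayed equation. For $\sfP$ we have $\Lambda_{\bar\jmath}=0$, and the equation says that $W$ is holomorphic. For $\sfQ$ we have $\Lambda_j=0$, so there is no anomaly in the holomorphic directions.
\end{proof}

\end{document}
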